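\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\Large\bf Extinction of premixed flames with small heat loss\\ by strong cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stirring speeds up a premixed flame, but excessive stirring can put it out. Kagan and Sivashinsky found this effect numerically in the thermo-diffusive model with unit Lewis number, a small heat loss and a steady cellular flow. In this paper, we prove that it occurs. Let $k$ be the reaction rate, $q$ the rate of heat loss, and $\eps\ll1$ the width of the temperature range in which the gas reacts. In a gas at rest the flammability limit is of order $q\sim\eps^3k$. In a cellular flow with large cells and amplitude $A$, we show that every flame is extinguished when
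$$
q\geq C\eps^5k\quad\text{and}\quad A\geq Ck\log k .
$$
The amplitude does not depend on the size of the burning region, which may be a half plane. The flow therefore lowers the tolerable heat loss by a factor of order $\eps^{-2}$ at least. Up to logarithms, the same holds for Arrhenius kinetics at high activation energy.
\end{abstract}

{\bf Key Words}: flame extinction, heat loss, cellular flows, flammability limit, anomalous diffusion.

\medskip
{\bf AMS Subject Classification:} 35K57, 80A25, 76R05, 60J60.

\section{Introduction}

The thermo-diffusive model describes a premixed flame by the temperature $T$ and the fuel fraction $Y$. With unit Lewis number and a volumetric heat loss, it reads
\begin{equation}\label{sys}
\begin{aligned}
T_t+AV\cdot\nabla T&=\Delta T+f(T)Y-qT,\\
Y_t+AV\cdot\nabla Y&=\Delta Y-f(T)Y,
\end{aligned}
\qquad x\in\mathbb R^2,\ t>0 .
\end{equation}
Here $q>0$ is the rate of heat loss, $A\geq0$ is the flow amplitude, and
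$$
V=\nabla^\perp H=(-H_{x_2},H_{x_1}),\qquad H=\sin x_1\sin x_2,
$$
is the cellular flow. The lines on which $H=0$ are called separatrices. The initial data are uniformly continuous, with $T_0,Y_0\geq0$ and $T_0+Y_0\leq1$. The rate $f\geq0$ is Lipschitz. Then (\ref{sys}) has a unique bounded solution, and $T,Y\geq0$, $T+Y\leq1$ for all time.

In combustion, the reaction matters only near the adiabatic temperature $T=1$. We express this by
\begin{equation}\label{kin}
f(T)\leq k\ \text{ for }T\in[0,1],\qquad f(T)\leq qT/2\ \text{ for }T\in[0,1-\eps].
\end{equation}
This covers ignition kinetics with ignition temperature $1-\eps$, as well as Arrhenius kinetics (section 4). Since the cell size is fixed, large $k$ means that the cells are large compared with the reaction zone.

In a gas at rest, a flame survives only if the heat loss is below a {\it flammability limit}. This goes back to Zeldovich \cite{Ze} and Spalding \cite{Sp}. Nonadiabatic traveling waves were constructed by Giovangigli \cite{Gi} and Roques \cite{Ro}. Experiments show that intense turbulence can extinguish a mixture which burns at rest \cite{AB}. Kagan and Sivashinsky \cite{KS} found numerically that steady cells are enough: as their intensity grows, the flame first speeds up, then slows down, and in the presence of a mild heat loss goes out. See also \cite{KRS}.

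The question we address is whether (\ref{sys}) really has this property. To our knowledge no proof has been given. The closest rigorous results are the following.
\begin{itemize}
\item If $q=0$, ignition fronts exist in the cellular flow for every $A$ \cite{X,BH}, and their speed grows like $A^{1/4}$ \cite{Zl}.
\item Strong flows can quench a given bounded hot spot \cite{CKR,FKR,Zl}. The required amplitude grows with the size of the spot, and a front is never stopped.
\item KPP systems with heat loss in shear flows were studied in \cite{BHKR}. There the outcome is decided by linearizing at the cold state.
\end{itemize}
The difficulty is that (\ref{sys}) has no comparison principle. One can bound $T$ by the scalar equation with bistable reaction $(1-T)f(T)-qT$; quenching of bistable fronts in periodic media is discussed in \cite{XZ}. But this bound forgets that fuel is used up. Even at rest, its fronts advance for $q$ up to order $\eps^2k$, far above the true limit.

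The paper is organized as follows. Section 2 contains the main result. For large cells it says that flames of any size die out if
\begin{equation}\label{main}
q\geq C\eps^5k,\qquad A\geq Ck\log k .
\end{equation}
The proof follows a fluid particle backward in time from a separatrix which the flame is trying to cross. The gas there is hot only if almost all of it has burned, and has burned recently. We show that these two requirements are incompatible. The argument uses the fact that the particle performs a simple random walk on the separatrices, with about $\sqrt{At}$ steps in a short time $t$. This anomalous regime was found by Young, Pumir and Pomeau \cite{YPP} and analyzed in \cite{IN,HIKNP}. We take from Iyer and Novikov \cite{IN} the idea of combining crossing counts with the symmetry of the flow. We need counts with no logarithmic loss in $A$, and we prove these directly.

In section 3, we show that the flammability limit at rest is of order $\eps^3k$. In section 4, we combine the two results and obtain flames which propagate forever at rest and are extinguished by every sufficiently strong cellular flow. Section 5 has concluding remarks. The appendix proves an estimate for random walk bridges.

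Throughout, $c$ and $C$ are positive absolute constants unless stated otherwise.

\section{Fifth Power Bound in Cellular Flows}

We call the initial data {\it front-like} if, for some $L$, $T_0\leq\frac12$ for $x_1\geq L$ and $Y_0\leq\frac12$ for $x_1\leq-L$. We call them {\it localized} if $T_0\leq\frac12$ outside a bounded set. Put
$$
\rho(t)=t+\sqrt{\frac{t}{\log(2+1/t)}} .
$$
Note that $\rho(t)$ is increasing and $\rho(t)/t$ is decreasing.

\begin{theo}\label{T1}
There is an absolute constant $C_0\geq8$ with the following property. Assume (\ref{kin}), $\eps\leq1/C_0$,
\begin{equation}\label{amp}
k\geq C_0,\qquad A\geq C_0\,k\log k,
\end{equation}
and
\begin{equation}\label{loss}
C_0\,\eps^2\rho(\eps/q)\leq\rho(1/k).
\end{equation}
(i) If $T_0\leq\frac12$ in a closed half plane bounded by a separatrix, then $T\leq1-2\eps$ in that half plane for all $t\geq0$.

\noindent(ii) If the data are front-like or localized, then $\sup_xT(t,x)=O(e^{-qt/2})$ as $t\to+\infty$.
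\end{theo}

For ignition temperature $1-\eps$, part (i) says that no reaction ever takes place beyond the separatrix.

\begin{rmk}\label{R1}
If $k\geq\eps^{-8}$, then (\ref{loss}) follows from $q\geq M\eps^5k$ with a large absolute constant $M$. Indeed, $\eps/q\leq t:=(M\eps^4k)^{-1}\leq k^{-1/2}$, and so
$\eps^2\rho(\eps/q)\leq C\eps^2\sqrt{t/\log k}\leq CM^{-1/2}\rho(1/k)$.
\end{rmk}

Write $s_i=\sin x_i$ and $c_i=\cos x_i$. Let $X=(X^1,X^2)$ solve
\begin{equation}\label{sde}
dX_s=A\,b(X_s)\,ds+\sqrt2\,dW_s,\qquad X_0=x,\qquad b=-V=(s_1c_2,\,-c_1s_2).
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(N)] On the torus $(\mathbb R/2\pi\mathbb Z)^2$, the density of $X_s$ is at most $C/s$ for $s\leq1$, uniformly in $A$ and $x$. This is Nash's estimate \cite{N}, whose proof is unaffected by an incompressible drift.
\item[(G)] For fixed $A$, the density of $X_s$ in $\mathbb R^2$ lies between two functions of the form $\alpha s^{-1}e^{-\alpha'|x-y|^2/s}$ for all $s>0$, with positive constants depending on $A$. This holds because $H$ is bounded \cite{Ar,Os}.
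\end{itemize}
In the lemmas of this section, $x$ is any point of the line $\{x_1=0\}$. The first lemma bounds the temperature deficit there. It holds for every $A\geq0$.

\begin{lem}\label{L1}
Assume (\ref{kin}). Suppose that in $\{x_1\geq0\}$ we have $T_0\leq\frac12$, and $T\leq1-\eps$ up to time $t>0$. Let $0<\tau\leq1/q$, $\sigma=\min(t,\tau)$ and
$$
\mathcal S=\{X^1_s\geq0\ \text{ for all }\ \min(1/k,\sigma)\leq s\leq\sigma\}.
$$
Then for any $\sigma$-field $\mathcal G$ with respect to which $X_\sigma$ is measurable,
$$
1-T(t,x)\geq\tfrac1{10}\,\E\min\{q\tau,\ \PP(\mathcal S\,|\,\mathcal G)\}.
$$
\end{lem}

\pf Let $R=f(T)Y$. Let $\bar T,\bar Y$ be the values of $T,Y$ at $(t-\sigma,X_\sigma)$, and let
$K=\exp(-\int_0^\sigma f(T(t-s,X_s))\,ds)$. The Feynman--Kac and Duhamel formulas give
\begin{align}
Y(t,x)&=\E[K\bar Y]=\E\bar Y-\E\int_0^\sigma R(t-s,X_s)\,ds,\label{FY}\\
T(t,x)&=e^{-q\sigma}\E\bar T+\E\int_0^\sigma e^{-qs}R(t-s,X_s)\,ds.\nonumber
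\end{align}
Hence
\begin{equation}\label{def}
1-T(t,x)\geq\E D,\qquad D=1-\bar Y-e^{-q\sigma}\bar T+K\bar Y\geq0 .
\end{equation}
These formulas are valid for any $x\in\mathbb R^2$ and any $\sigma\leq t$.

On $\mathcal S$, the rate along the path is at most $k$ up to time $1/k$ and at most $q/2$ afterwards. So $K\geq e^{-3/2}\geq\frac15$ on $\mathcal S$. If $\sigma=t$, then $D\geq K(1-\bar T)\geq\frac1{10}\one_{\mathcal S}$, and we are done. If $\sigma=\tau$, then $\bar T\leq1-\bar Y$ gives
$$
D\geq\tfrac12q\tau\,(1-\bar Y)+\tfrac15\one_{\mathcal S}\,\bar Y .
$$
Since $\bar Y\in[0,1]$ is $\mathcal G$-measurable, the lemma follows by conditioning on $\mathcal G$. \qed

In the next three lemmas we assume (\ref{amp}) with $C_0$ large. Let
$$
g=|\nabla H|^2=s_1^2c_2^2+c_1^2s_2^2=s_1^2+s_2^2-2H^2,\qquad I_t=\int_0^tg(X_s)\,ds,
$$
and write $H_t=H(X_t)$. We have $c_1^2c_2^2+g+H^2=1$. Since $b\cdot\nabla H=0$ and $\Delta H=-2H$, the process $e^{2t}H_t$ is a martingale starting from zero, and
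\begin{equation}\label{H2}
\E H_t^2\leq2\,\E I_t\leq2t .
\end{equation}
The clock $I_t$ runs slowly near the corners of the cells. The next lemma measures this effect.

\begin{lem}\label{L2}
(i) $\PP\big(I_{1/k}\geq c/(k\log k)\big)\geq0.9$.

\noindent(ii) $\E|H_t|\leq C\rho(t)$ for all $t\geq1/k$.
\end{lem}

\pf Let $\delta$ be a small absolute constant, fixed below, and take $C_0\geq1/\delta$. Part (ii) is trivial for $t>\delta$. So let $1/k\leq t\leq\delta$ and $a=\delta t$. Define
$$
\Lambda=\tfrac12\log\frac{s_1^2+a}{s_2^2+a},\qquad\Xi=c_1c_2\Lambda .
$$
A direct computation gives $b\cdot\nabla\Xi=F_1-F_2$, where
$$
F_1=c_1^2c_2^2\Big(\frac{s_1^2}{s_1^2+a}+\frac{s_2^2}{s_2^2+a}\Big)\in[0,2],\qquad F_2=(s_1^2-s_2^2)\Lambda\geq0 .
$$
Also $|\Lambda|\leq2\log(1/t)$ and $|\nabla\Xi|^2+|\Delta\Xi|\leq C/a$. By It\^o's formula for $\Xi$,
\begin{equation}\label{avg}
\E\Big|\int_0^t(F_1-F_2)(X_s)\,ds\Big|\leq\frac CA\Big(\log\frac1t+\frac1\delta\Big)\leq\delta t .
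\end{equation}
The last step uses (\ref{amp}) with $C_0$ large in terms of $\delta$.

\medskip
{\bf Step 1.} Let $U=\{s_1^2<a,\ s_2^2<a\}$. Outside $U$ we have $c_1^2c_2^2\leq2F_1$. Thus $1\leq2F_1+g+H^2+\one_U$ everywhere. Since $|s_1^2-s_2^2|\leq g$, we have $F_2\leq2g\log(1/t)$. Integrating along the path,
$$
t\leq\Big(1+4\log\frac1t\Big)I_t+J,\qquad J=2\Big|\int_0^t(F_1-F_2)\,ds\Big|+\int_0^t(H^2+\one_U)\,ds .
$$
By (N), $\PP(X_s\in U)\leq\min(1,Ca/s)$. With (\ref{H2}) and (\ref{avg}), this gives $\E J\leq C\delta\log(1/\delta)\,t\leq t/20$ for small $\delta$. So $J\leq t/2$ with probability at least $0.9$. Taking $t=1/k$ proves (i).

\medskip
{\bf Step 2.} Suppose $|H|\leq t^{1/4}$ and $g\geq t^{1/8}$ at some point. Then the larger of $s_1^2,s_2^2$ is at least $g/2$, and the smaller is at most $2t^{3/8}$. For small $\delta$ it follows that $|s_1^2-s_2^2|\geq g/4$ and $|\Lambda|\geq\frac1{10}\log(1/t)$. Hence at every point
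$$
g\leq\frac{40F_2}{\log(1/t)}+t^{1/8}+t^{-1/2}H^2 .
$$
By (\ref{avg}), $\E\int_0^tF_2\,ds\leq3t$. Therefore $\E I_t\leq Ct/\log(1/t)$, and (ii) follows from (\ref{H2}). \qed

Now we count passages between the vertical separatrices. Set
$$
t_0=0,\qquad t_{i+1}=\inf\{s>t_i:\ |X^1_s-X^1_{t_i}|=\pi\},\qquad N_t=\max\{i:\ t_i\leq t\}.
$$

\begin{lem}\label{L3}
$\E N_t\leq C\sqrt A\,\rho(t)$ for all $t\geq1/k$.
\end{lem}

\pf Let $\eta=A^{-1/2}\leq\frac12$. Take a smooth $\chi$ supported in $[-1,1]$, with $0\leq\chi\leq1$ and $\chi(0)=1$, and put $w=c_1\chi(H/\eta)$. Where $|H|\leq\frac12$ we have $s_1^2+s_2^2\leq2g$. Since $b\cdot\nabla c_1=-s_1^2c_2$, it follows that
$$
|\Delta w+Ab\cdot\nabla w|\leq C(Ag+1)\one_{\{|H|\leq\eta\}} .
$$
Since $w(X_{t_i})=(-1)^i$ and $|w|\leq1$, we have $\int_0^t(-1)^{N_s+1}\,dw(X_s)\geq2N_t$. Taking expectations,
$$
\E N_t\leq Ct+CA\,\E\int_0^tg\,\one_{\{|H|\leq\eta\}}\,ds .
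$$
Apply It\^o's formula to $\phi(H_t)$, where $\phi(0)=\phi'(0)=0$ and $\phi''=\eta^{-1}\one_{[-\eta,\eta]}$. As $|\phi'|\leq1$, we get
$$
\eta^{-1}\E\int_0^tg\,\one_{\{|H|\leq\eta\}}\,ds\leq\E|H_t|+2t .
$$
Lemma \ref{L2}(ii) completes the proof. \qed

\begin{lem}\label{L4}
$\PP\big(N_{1/k}\geq c\sqrt A\,\rho(1/k)\big)\geq0.6$.
\end{lem}

\pf {\bf Step 1.} By a time change, $e^{2t}H_t=A^{-1/2}B(\kappa_t)$, where $B$ is a standard Brownian motion and $\kappa_t=2A\int_0^te^{4s}\,dI_s$. For $t\leq1/k$ we have $2A\,dI\leq d\kappa\leq4A\,dI$.

Let $\Theta=\arg(c_1+ic_2)$, continued along the path. Where $|H|\leq\frac12$ we have $\frac34\leq c_1^2+c_2^2\leq2$. There $\nabla\Theta$ and $\Delta\Theta$ are bounded, and
$$
b\cdot\nabla\Theta=\frac g{c_1^2+c_2^2}.
$$
Since $k$ is large, Doob's inequality shows that with probability at least $0.9$, for all $t\leq1/k$,
\begin{equation}\label{ev}
|H_t|\leq\frac12,\qquad\Big|\Theta(X_t)-\Theta(x)-A\int_0^tb\cdot\nabla\Theta\,ds\Big|\leq0.1 .
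\end{equation}
On this event, while $\kappa$ increases by $d$, the increment of $\Theta$ lies between $d/8-0.2$ and $2d/3+0.2$.

\medskip
{\bf Step 2.} Call an interval $[z,z+60]$ {\it good} if $B$ has a zero in each of its $120$ consecutive subintervals of length $\frac12$. Suppose (\ref{ev}) holds and a good interval lies in $[0,\kappa_{1/k}]$. Choose one zero in each subinterval. From one chosen zero to the next, $\Theta$ increases by less than $1$. From the first to the last, it increases by more than $2\pi$. So at one of these zeros $\Theta$ is within $\frac12$ of an even multiple of $\pi$, and at another it is within $\frac12$ of an odd multiple.

At both points $H=0$ and $|c_2|<|c_1|$. Hence $c_1=1$ at one and $c_1=-1$ at the other. Thus $N$ increases by at least one across the interval.

\medskip
{\bf Step 3.} Let $z_0=0$, and let $z_{i+1}$ be the first zero of $B$ after $z_i+60$. The intervals $[z_i,z_i+60]$ are good independently, with a fixed probability $p_0>0$. The increments $z_{i+1}-z_i$ are identically distributed, and $\PP(z_1>s)\leq Cs^{-1/2}$. Therefore
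$$
\PP(z_m\geq n)\leq\frac mn\,\E\min(z_1,n)\leq\frac{Cm}{\sqrt n}.
$$
By Lemma \ref{L2}(i), $\kappa_{1/k}\geq n:=cA/(k\log k)$ with probability at least $0.9$. Take $m=\lfloor c\sqrt n\rfloor$ with $c$ small. Since $n$ is large by (\ref{amp}), with probability at least $0.8$ we have $z_m<n$ and at least $p_0m/2$ of the first $m$ intervals are good. Altogether, $N_{1/k}\geq c\sqrt n\geq c\sqrt A\,\rho(1/k)$ with probability at least $0.6$. \qed

\noindent{\bf Proof of Theorem \ref{T1}}: The symmetries of the flow act transitively on the half planes in (i). So we consider $\{x_1\geq0\}$.

\medskip
{\bf Step 1.} We claim that under the hypotheses of Lemma \ref{L1},
\begin{equation}\label{key}
1-T(t,x)\geq c_*\min\Big\{q\tau,\ \sqrt{\rho(1/k)/\rho(\tau)}\Big\}
\end{equation}
for an absolute constant $c_*\in(0,1]$. If $\sigma\leq1/k$, then $\mathcal S=\{X^1_\sigma\geq0\}$ has probability $\frac12$ by symmetry. Lemma \ref{L1}, with $\mathcal G$ generated by $X_\sigma$, gives the lower bound $q\tau/20$.

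Let $\sigma>1/k$. Take a solution $\tilde X$ of (\ref{sde}), with passage times $t_i$, and independent fair signs $\omega_1,\omega_2,\dots$. Define $X_0=x$, $X^2=\tilde X^2$ and
$$
X^1_s-X^1_{t_i}=\omega_{i+1}(\tilde X^1_s-\tilde X^1_{t_i}),\qquad t_i\leq s\leq t_{i+1}.
$$
On this interval $\cos X^1=\cos\tilde X^1$ and $\sin X^1=\omega_{i+1}\sin\tilde X^1$. So $X$ also solves (\ref{sde}), with another Brownian motion, and it has the same passage times. Given $\tilde X$, the sequence $S_i=X^1_{t_i}/\pi$ is a simple random walk.

Put $j=N_{1/k}$ and $N=N_\sigma\leq N_\tau$. Both are functions of $\tilde X$. By Lemmas \ref{L3}, \ref{L4} and Markov's inequality, with probability at least $\frac12$,
\begin{equation}\label{ratio}
j\geq1,\qquad j/N\geq c\,\rho(1/k)/\rho(\tau).
\end{equation}
Let $\mathcal G$ be generated by $\tilde X$, $\omega_{N+1}$ and $S_N$. Then $X_\sigma$ is $\mathcal G$-measurable. Since $|X^1_s-\pi S_{N_s}|<\pi$, the event $\mathcal S$ contains $\{S_i\geq1\text{ for }j\leq i\leq N\}$. Condition on $\tilde X$ satisfying (\ref{ratio}) and on $\omega_{N+1}$. By Lemma \ref{LA} in the appendix, $\PP(\mathcal S\,|\,\mathcal G)\geq\frac14\sqrt{j/N}$ with conditional probability at least $10^{-3}$. Now Lemma \ref{L1} yields (\ref{key}).

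\medskip
{\bf Step 2.} Take $C_0\geq8/c_*^3$ and $\tau=2\eps/(c_*q)\leq1/q$. Then $\rho(\tau)\leq(2/c_*)\rho(\eps/q)$. By (\ref{loss}), the right side of (\ref{key}) is at least $2\eps$.

Thus, as long as $T\leq1-\eps$ in the half plane, we have $T\leq1-2\eps$ on its boundary. During that time $f(T)Y-qT\leq0$ in the half plane, and the maximum principle gives $T\leq1-2\eps$ throughout it. Since $T$ is continuous in time in the sup norm, (i) follows.

\medskip
{\bf Step 3.} For (ii), it suffices to find one time at which $\sup_xT\leq1-\eps$. From then on, (\ref{kin}) and comparison with $T'=f(T)-qT$ give the exponential decay.

Let the data be front-like, with $L\in\pi\mathbb N$. Part (i) covers $x_1\geq L$. For $x_1\leq L$, reflection in the line $x_1=L$ gives $\PP(X^1_t\leq L)\geq\frac12$. By (G), $\PP(|X^1_t|\leq L)\to0$ uniformly in $x$. So (\ref{def}) with $\sigma=t$ gives
$$
T(t,x)\leq e^{-qt}+\E Y_0(X_t)\leq\tfrac34+o(1),
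$$
which is below $1-\eps$ for large $t$.

Let the data be localized. By (i) for four half planes, $T\leq1-\eps$ outside a fixed square $Q$. Hence
$$
T_t+AV\cdot\nabla T-\Delta T+\tfrac q2T\leq R\one_Q .
$$
Suppose that $\sup_xT>1-\eps$ at all times. Choose $d$ with $e^{-qd/2}=\frac14$, and apply Duhamel's formula on $[t-d,t]$. Use $R\leq k$ for time lags below $1/(4k)$, and the upper bound in (G) for larger lags. We find that $\int_{t-d}^t\int_QR$ is bounded below by a positive number independent of $t\geq d$. By the lower bound in (G), $\E\int_0^tR(t-s,X_s)\,ds$ then grows at least like $\log t$ for $x\in Q$. But it is at most $1$ by (\ref{FY}). This is a contradiction. \qed

\section{Cubic Law in a Gas at Rest}

In this section $A=0$. We first bound the flammability limit from above.

\begin{theo}\label{T2}
Assume (\ref{kin}), $\eps\leq1/C$ and $q\geq C\eps^3k$, with $C$ large. Then the conclusions of Theorem \ref{T1} hold for $A=0$.
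\end{theo}

\pf Use Lemma \ref{L1} with $\mathcal G$ generated by $X_\sigma$. The case $\sigma\leq1/k$ is as before. Let $\sigma>1/k$. Given $X^1_\sigma=z>0$, the reflection principle shows that the probability of $\mathcal S$ equals the conditional mean of $\sgn X^1_{1/k}$. The conditional law of $X^1_{1/k}$ is normal, with mean $z/(k\sigma)$ and variance at most $2/k$. So this probability is at least $c(k\sigma)^{-1/2}$ when $z\geq\sqrt\sigma$. In place of (\ref{key}) we obtain
$$
1-T(t,x)\geq c_*\min\{q\tau,\ (k\tau)^{-1/2}\}.
$$
For $\tau=2\eps/(c_*q)$ this is at least $2\eps$. The rest of the proof is unchanged. \qed

Next we construct flames below this threshold. The existence of nonadiabatic waves is known \cite{Gi,Ro}. We give a proof because we need an explicit range of $q$.

\begin{theo}\label{T3}
Let $\frac12\leq\theta<1-\gamma<1$. Suppose $f$ is nondecreasing, $f\leq k$, $f=0$ on $[0,\theta]$ and $f(1-\gamma)\geq k/3$. If
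$$
0<q\leq\frac{\gamma^3k}{5600\,\ell},\qquad\ell=1+(1-\theta)\log\frac{1-\theta}\gamma,
$$
then (\ref{sys}) with $A=0$ has a traveling wave $(T,Y)(vt-x_1)$ with $v\geq\gamma\sqrt k/20$. It satisfies $T,Y\geq0$, $T+Y\leq1$, $Y(-\infty)=1$, $Y(+\infty)\leq\gamma/2$ and $\sup T\geq1-\gamma$.
\end{theo}

\pf {\bf Step 1.} Let $v>0$, and let $r=r(\xi)\in[0,k]$ be measurable and vanish for $\xi<0$. Let $Y,T$ be the bounded solutions of the linear problems
$$
vY'-Y''=-rY,\quad Y(-\infty)=1,\qquad vT'-T''+qT=rY .
$$
Then $0<Y\leq1$, $T\geq0$ and $-Y'(\xi)=\int_\xi^\infty e^{-v(s-\xi)}rY\,ds$. The function $p=-Y'/Y\geq0$ is a global solution of $p'=p^2+vp-r$, so $p\leq\sqrt k$. With $Z=1-Y$, we have
\begin{equation}\label{flux}
\int_{\mathbb R}rY\,d\xi\leq v,\qquad Z=Z(0)e^{v\xi}\ \text{ for }\xi\leq0,\qquad Z(0)\leq k/v^2 .
\end{equation}
The lost enthalpy $h=Z-T$ solves $vh'-h''+qh=qZ$, so $h\geq0$. Integrating $vh'-h''=qT$ and using $T\leq Z$, we get
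\begin{equation}\label{hb}
0\leq h'\leq q/v,\qquad h(0)\leq2q/v^2 .
\end{equation}
Set
$$
v_1=\frac{\gamma\sqrt k}{20},\qquad v_2=2\sqrt k,\qquad a=k^{-1/2},\qquad
L=\frac{2(1-\theta)}{v_1\theta}\log\frac{2(1-\theta)}\gamma .
$$
Then $L+a\leq5\ell/v_1$ and $q\leq\gamma v_1^2/(14\ell)$. By (\ref{hb}), $h\leq\gamma/2$ on $[0,L+a]$ whenever $v\geq v_1$.

\medskip
{\bf Step 2.} Map the pair $(r,v)$ to the rate
$$
\max\{f(T)\one_{(0,\infty)},\ \tfrac k3\one_{[L,L+a]}\}
$$
and to the point of $[v_1,v_2]$ nearest to $v+Z(0)-\theta$. Weak-$*$ convergence of $r$ and convergence of $v$ imply locally uniform convergence of $Y$ and $T$. So the Schauder--Tychonoff theorem gives a fixed point.

If $Z(0)>\theta$ there, then $v=v_2$, which contradicts (\ref{flux}). If $Z(0)<\theta$, then $v=v_1$. Let $\xi_1$ be the largest point of $[0,L]$ at which $Y\geq\gamma/2$. On $(\xi_1,L]$ we have $T=1-Y-h\geq1-\gamma$. Hence $r\geq k/3$ on $(\xi_1,\xi_1+a)$. Also $Y\geq\gamma/(2e)$ on this interval, since $p\leq\sqrt k$. Then (\ref{flux}) gives $v\geq\gamma\sqrt k/(6e)>v_1$, again a contradiction.

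So $Z(0)=\theta$, and $f(T)=0$ for $\xi\leq0$. It remains to show that $Y(L)\leq\gamma/2$. For then $T\geq1-\gamma$ on $[L,L+a]$, and $r=f(T)$ everywhere.

\medskip
{\bf Step 3.} Suppose that $Y>\gamma/2$ on $[0,L]$. Define
$$
m_\pm(\xi)=\min_{\phi(0)=1}\int_0^\infty\Big(\phi'(s)^2+\big(\tfrac{v^2}4+r(\xi\pm s)\big)\phi(s)^2\Big)ds .
$$
Then $m_\pm=\mp y_\pm'/y_\pm$, where $y_\pm$ solves $y''=(v^2/4+r)y$ and decays at $\pm\infty$. Since $y_+=e^{-v\xi/2}Y$, we have
$$
m_+=p+v/2,\qquad m_-(0)=v/2,\qquad(m_++m_-)'=m_+^2-m_-^2 .
$$
Also $p(0)=v\theta/(1-\theta)\geq v$, which implies $T'(0)>q/v$.

Assume $T'\geq q/v$ on $[0,\xi_2]$ for some $\xi_2\leq L$. By (\ref{hb}), $T'\geq-q/v$ everywhere. So $T(\xi+s)\geq T(\xi-s)$ for $0\leq s\leq\xi\leq\xi_2$. As $f$ is nondecreasing, $r(\xi+s)\geq r(\xi-s)$ for all $s>0$. Thus $m_+\geq m_-$ on $[0,\xi_2]$, and $m_++m_-$ is nondecreasing there. It follows that $2m_+\geq p(0)+v$, that is, $p\geq p(0)/2$. In turn,
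$$
T'=pY-h'\geq v\gamma/4-q/v>q/v\quad\text{on }[0,\xi_2].
$$
By continuity we may take $\xi_2=L$. Then $Y(L)\leq(1-\theta)e^{-p(0)L/2}\leq\gamma/2$. This is a contradiction. \qed

\section{Flames Extinguished by the Flow}

We now compare the two situations for the usual kinetics.

\begin{theo}\label{T4}
There are absolute constants $c,C$ such that the following holds in each of the two cases below.

\medskip
\noindent(a) Ignition kinetics: $f$ is Lipschitz and nondecreasing, $f=0$ on $[0,1-\eps]$, $k/3\leq f\leq k$ on $[1-\eps/2,1]$, and
$$
\eps\leq c,\qquad k\geq\eps^{-8},\qquad C\eps^5\leq q/k\leq c\,\eps^3 .
$$
(b) Arrhenius kinetics with a cutoff: $f(T)=k\,(e^{-\beta(1-T)}-e^{-\beta/2})_+$, and
$$
\beta\geq C,\qquad k\geq\beta^8,\qquad C\beta^{-5}\log^5\beta\leq q/k\leq c\,\beta^{-3}/\log\beta .
$$
For $A=0$ there is a planar flame traveling at a positive constant speed. For every $A\geq Ck\log k$, the temperature of every solution with front-like or localized data tends to zero uniformly and exponentially. In particular, this is so for the solution which starts from the planar flame.
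\end{theo}

The ranges of $q$ are nonempty for small $\eps$ and for large $\beta$.

\medskip
\pf In case (a), apply Theorem \ref{T3} with $\theta=1-\eps$ and $\gamma=\eps/2$, so that $\ell\leq2$. In case (b), apply it with $\theta=\frac12$ and $\gamma=1/\beta$, so that $\ell\leq\log\beta$. The resulting wave is a front-like datum.

Condition (\ref{kin}) is clear in case (a). In case (b), take $\eps=6\beta^{-1}\log\beta$. Then $f=0$ on $[0,\frac12]$ and $f\leq k\beta^{-6}\leq q/4$ on $[\frac12,1-\eps]$, so (\ref{kin}) holds. Theorem \ref{T1} and Remark \ref{R1} give extinction. \qed

\begin{rmk}
The condition $k\geq\eps^{-8}$ serves only to reach $q\sim\eps^5k$. In case (a) with $q=c\,\eps^3k$, it is enough that $k$ and $1/\eps$ exceed an absolute constant. Indeed, $\eps/q=\lambda/k$ with $\lambda=1/(c\,\eps^2)$, and
$$
\frac{\rho(\lambda/k)}{\lambda\,\rho(1/k)}\leq C\sqrt{\frac{\log k}k}+C\sqrt{\frac{\log\lambda}\lambda},
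$$
which gives (\ref{loss}). So extinction already occurs when the cells are a fixed large multiple of the reaction zone.
\end{rmk}

\section{Conclusions}

We proved that a steady cellular flow can extinguish a flame of any size in a mixture which is flammable at rest, as the computations of \cite{KS} indicated. At rest the flammability limit is of order $\eps^3k$. In strong flows with large cells it is at most of order $\eps^5k$. The difference comes from the chance that a particle started at the edge of the reacting region escapes the reaction for a time $\tau$. Our lower bound for it is $(k\tau)^{-1/2}$ at rest and $(k\tau)^{-1/4}$ in large cells.

We expect that flames survive in every strong cellular flow when $q\ll\eps^5k$, but we have not proved this. We do not claim that the amplitude $k\log k$ is optimal. Lewis numbers different from one and cells without reflection symmetry also remain open.

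\section{Appendix: Positivity of Random Walk Bridges}

\begin{lem}\label{LA}
Let $S_i$ be a simple random walk with $S_0=0$, and let $1\leq j\leq N$. With probability at least $10^{-3}$,
$$
\PP\big(S_i\geq1\text{ for }j\leq i\leq N\ \big|\ S_N\big)\geq\tfrac14\sqrt{j/N}.
$$
\end{lem}

\pf Let $\varphi(z)=\E[\sgn S_j\,|\,S_N=z]$, an odd function. For $z\geq1$ it equals the conditional probability in the statement. Indeed, the paths with a zero in $[j,N]$ contribute nothing, as one sees by reflecting the part before the first such zero.

We first show that $\E\varphi(S_N)^2\leq j/N$, a case of the maximal correlation inequality \cite{DKS}. Expand $\sgn S_j=\sum_Ia_I\omega_I$ over nonempty $I\subset\{1,\dots,j\}$, where $\omega_I$ is the product of the steps indexed by $I$. Then $\sum a_I^2\leq1$. Conditioning on $S_N$ averages over all permutations of the $N$ steps. Hence
$$
\E\varphi(S_N)^2=\sum_{m=1}^j\binom Nm^{-1}\Big(\sum_{|I|=m}a_I\Big)^2
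\leq\max_{1\leq m\leq j}\binom jm\binom Nm^{-1}=\frac jN .
$$
Next, $\E S_n^4\leq3n^2$ and H\"older's inequality give $\E[\varphi(S_N)S_N]=\E|S_j|\geq\sqrt{j/3}$. Let $P$ be the probability that $|\varphi(S_N)|\geq\frac14\sqrt{j/N}$. Splitting the expectation according to this event,
$$
\sqrt{j/3}\leq\tfrac14\sqrt j+\sqrt{j/N}\,(3N^2)^{1/4}P^{1/4}.
$$
So $P\geq\frac13(3^{-1/2}-\frac14)^4>2\cdot10^{-3}$. By symmetry, half of this probability comes from $S_N\geq1$. \qed

\begin{thebibliography}{99}\small
\bibitem{AB} R. G. Abdel-Gayed, D. Bradley, {\it Criteria for turbulent propagation limits of premixed flames}, Combust. Flame 62 (1985).
\bibitem{Ar} D. G. Aronson, {\it Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem{BH} H. Berestycki, F. Hamel, {\it Front propagation in periodic excitable media}, Comm. Pure Appl. Math. 55 (2002).
\bibitem{BHKR} H. Berestycki, F. Hamel, A. Kiselev, L. Ryzhik, {\it Quenching and propagation in KPP reaction-diffusion equations with a heat loss}, Arch. Ration. Mech. Anal. 178 (2005).
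\bibitem{CKR} P. Constantin, A. Kiselev, L. Ryzhik, {\it Quenching of flames by fluid advection}, Comm. Pure Appl. Math. 54 (2001).
\bibitem{DKS} A. Dembo, A. Kagan, L. A. Shepp, {\it Remarks on the maximum correlation coefficient}, Bernoulli 7 (2001).
\bibitem{FKR} A. Fannjiang, A. Kiselev, L. Ryzhik, {\it Quenching of reaction by cellular flows}, Geom. Funct. Anal. 16 (2006).
\bibitem{Gi} V. Giovangigli, {\it Nonadiabatic plane laminar flames and their singular limits}, SIAM J. Math. Anal. 21 (1990).
\bibitem{HIKNP} M. Hairer, G. Iyer, L. Koralov, A. Novikov, Z. Pajor-Gyulai, {\it A fractional kinetic process describing the intermediate time behaviour of cellular flows}, Ann. Probab. 46 (2018).
\bibitem{IN} G. Iyer, A. Novikov, {\it Anomalous diffusion in fast cellular flows at intermediate time scales}, Probab. Theory Related Fields 164 (2016).
\bibitem{KRS} L. Kagan, P. D. Ronney, G. Sivashinsky, {\it Activation energy effect on flame propagation in large-scale vortical flows}, Combust. Theory Model. 6 (2002).
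\bibitem{KS} L. Kagan, G. Sivashinsky, {\it Flame propagation and extinction in large-scale vortical flows}, Combust. Flame 120 (2000).
\bibitem{N} J. Nash, {\it Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{Os} H. Osada, {\it Diffusion processes with generators of generalized divergence form}, J. Math. Kyoto Univ. 27 (1987).
\bibitem{Ro} L. Roques, {\it Study of the premixed flame model with heat losses: the existence of two solutions}, European J. Appl. Math. 16 (2005).
\bibitem{Sp} D. B. Spalding, {\it A theory of inflammability limits and flame-quenching}, Proc. Roy. Soc. London A 240 (1957).
\bibitem{X} J. Xin, {\it Existence of planar flame fronts in convective-diffusive periodic media}, Arch. Ration. Mech. Anal. 121 (1992).
\bibitem{XZ} J. Xin, J. Zhu, {\it Quenching and propagation of bistable reaction-diffusion fronts in multidimensional periodic media}, Physica D 81 (1995).
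\bibitem{YPP} W. Young, A. Pumir, Y. Pomeau, {\it Anomalous diffusion of tracer in convection rolls}, Phys. Fluids A 1 (1989).
\bibitem{Ze} Ya. B. Zeldovich, {\it Theory of the limit of propagation of a slow flame}, Zh. Eksp. Teor. Fiz. 11 (1941).
\bibitem{Zl} A. Zlato\v s, {\it Reaction-diffusion front speed enhancement by flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
\end{thebibliography}

\end{document}
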